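\documentclass[10pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}
\begin{center}
{\LARGE\textbf{Topological types of pre-algebraic vector bundles}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
A vector bundle on a real algebraic variety is pre-algebraic if it is given by regular transition functions on a Zariski open cover. We characterize the topological complex vector bundles on a compact nonsingular real algebraic variety that are stably equivalent to pre-algebraic ones. On a nonsingular complete intersection, a bundle has a pre-algebraic multiple exactly when each positive-degree component of its Chern character is a sum of classes of square zero. We deduce that pre-algebraic and regulous complex vector bundles have the same topological types in dimensions at most three, and that this fails in every higher dimension.
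\end{abstract}

\section{Introduction}

We use the terminology of \cite{BCR}. Throughout, $X$ is a compact nonsingular affine real algebraic variety of dimension $n\geq1$. Its irreducible components are disjoint, so we assume that it is irreducible. Topological terms refer to the Euclidean topology unless the word Zariski is added. The letter $\F$ stands for $\R$, $\C$ or the quaternions $\HH$, and vector bundles have constant rank.

A \textit{pre-algebraic} $\F$-vector bundle on $X$ is defined by a finite Zariski open cover $\{U_i\}$ and a cocycle of regular maps $U_i\cap U_j\to\mathrm{GL}_r(\F)$. It is \textit{algebraic} if it is generated by its global regular sections. Although $X$ is affine, the two notions differ (see \cite{BT} and \cite[Chapter 12]{BCR}). The topological types of algebraic bundles have been studied extensively, most recently in \cite{Ba2}.

Much less is known about pre-algebraic bundles. Bilski, Kucharz, Valette and Valette \cite{BKVV} proved that they become algebraic after finitely many blowups. They derived restrictions on the characteristic classes, in particular the algebraicity of the Stiefel--Whitney classes. Every pre-algebraic bundle is topologically isomorphic to a stratified-algebraic bundle, or equivalently to a regulous one (see \cite{KK1}, \cite{KZ}). These results give necessary conditions only. They do not say which topological bundles are pre-algebraic, nor whether all regulous bundles are. We answer the first question for complex bundles up to stable equivalence, and the second in the negative.

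Let $A$ be the ring of regular functions $X\to\C$, and let $\OO$ be the sheaf of complex-valued real analytic functions on $X$. Every coherent $\OO$-module has a class in the topological complex $K$-group $K(X)$ (see Section \ref{sheaves}).

\medskip\noindent
\textbf{Definition.} Let $M$ be a finitely generated $A$-module. Its support $Z(M)=\{x\in X:M_x\neq0\}$ is Zariski closed. Let $T$ be a subset of $Z(M)$ that is both open and closed in the Zariski topology of $Z(M)$. We denote by $[M,T]\in K(X)$ the class of the direct summand of $M\otimes_A\OO$ supported on $T$, and call it a \textit{localized class}.

\medskip
The classes with $T=Z(M)$ generate the same group as the algebraic bundles. Our main theorem says that passing to a part of a disconnected support is the only further freedom that pre-algebraic bundles have.

\begin{theorem}\label{main}
A topological $\C$-vector bundle on $X$ is stably equivalent to a pre-algebraic one if and only if its class lies in the subgroup of $K(X)$ generated by the localized classes.
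\end{theorem}

This leads to a criterion that can be read off the cohomology ring. For $p\geq1$ consider three subspaces of $H^{2p}(X;\Q)$:
\begin{itemize}
\item $A^{2p}(X)$, spanned by the classes $\ch_p(\eta)$ of algebraic $\C$-vector bundles $\eta$;
\item $S^{2p}(X)$, spanned by the classes $a$ with $a^2=0$;
\item $L^{2p}(X)$, spanned by the classes $a$ with $a^2=ac$ for some $c\in A^{2p}(X)$.
\end{itemize}
For a topological $\F$-vector bundle $\xi$, let $\xi_\C$ be its complexification if $\F=\R$, and its underlying complex bundle otherwise. We say that $\xi$ \textit{has a pre-algebraic multiple} if $\xi^{\oplus m}$ is topologically isomorphic to a pre-algebraic $\F$-vector bundle for some $m\geq1$.

\begin{theorem}\label{criterion}
Let $\xi$ be a topological $\F$-vector bundle on $X$.
\begin{enumerate}
\item[(a)] If $\xi$ has a pre-algebraic multiple, then $\ch_p(\xi_\C)\in L^{2p}(X)$ for all $p\geq1$.
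\item[(b)] If $\ch_p(\xi_\C)\in S^{2p}(X)$ for all $p\geq1$, then $\xi$ has a pre-algebraic multiple.
\item[(c)] The converse of \textup{(b)} holds if $A^{2p}(X)=0$ for $0<4p\leq n$. This is so whenever $X$ is the real locus of a smooth projective complete intersection defined over $\R$.
\end{enumerate}
\end{theorem}

Our final result, Theorem \ref{comparison}, compares pre-algebraic and stratified-algebraic complex bundles. They have the same topological types if $n\leq3$. For each $n\geq4$ there is a variety carrying a stratified-algebraic line bundle with no pre-algebraic multiple.

Two limitations should be noted. We do not decide whether a bundle that is stably equivalent to a pre-algebraic one is itself isomorphic to a pre-algebraic one. For $\F=\R$ and $\F=\HH$ our results concern multiples only.

Section \ref{prelim} collects the facts we need about the ring $A$, analytic sheaves and maps into spheres. Theorems \ref{main} and \ref{criterion} are proved in Sections \ref{pfmain} and \ref{pfcrit}. Section \ref{strat} deals with stratified-algebraic bundles.

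\section{Preliminaries}\label{prelim}

\subsection{The ring of regular functions}

The ring $A$ is a localization of the coordinate ring of a smooth affine complexification of $X$, so it is a noetherian domain. Its maximal ideals are the ideals $\mathfrak m_x$ of points $x\in X$. Indeed, if $g_1,\dots,g_s$ have no common zero, then $\sum g_i\bar g_i$ is a unit. The local rings $A_x=A_{\mathfrak m_x}$ are regular of dimension $n$, so $A$ has global dimension $n$. Finitely generated projective $A$-modules correspond to algebraic $\C$-vector bundles \cite[Chapter 12]{BCR}.

For a prime ideal $\mathfrak p$ put $Z(\mathfrak p)=\{x\in X:\mathfrak p\subset\mathfrak m_x\}$. This is the support of $A/\mathfrak p$. It need not be Zariski connected, but it has finitely many Zariski connected components, and these are Zariski closed.

\subsection{Coherent analytic sheaves}\label{sheaves}

The noetherian local rings $A_x\subset\OO_x$ have the same completion, so $\OO_x$ is faithfully flat over $A_x$.

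By Cartan's Theorem A and the compactness of $X$, every coherent $\OO$-module $\mathcal F$ has a finite resolution by locally free $\OO$-modules of finite rank. The alternating sum of the corresponding topological bundles is a class $[\mathcal F]\in K(X)$. It is independent of the resolution and additive in short exact sequences (see \cite{AH}).

\begin{lemma}\label{cup}
For every localized class $u$ and every $p\geq1$ we have $\ch_p(u)\in L^{2p}(X)$.
\end{lemma}

\begin{proof}
Let $u=[M,T]$, $T'=Z(M)\setminus T$ and $u'=[M,T']$. Tensoring a finite projective resolution of $M$ with $\OO$ shows that $u+u'=[M\otimes_A\OO]$ is an alternating sum of algebraic bundles. Hence $c=\ch_p(u)+\ch_p(u')$ lies in $A^{2p}(X)$.

A locally free resolution of a sheaf is an exact sequence of vector bundles outside the support of that sheaf. Therefore $a=\ch_p(u)$ vanishes on $X\setminus T$, and $c-a$ vanishes on $X\setminus T'$. These two open sets cover $X$, so $a(c-a)=0$.
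\end{proof}

\subsection{Maps into spheres}\label{spheres}

Identify $\Sp^{2p}$ with $\C^p\cup\{\infty\}$. Clifford multiplication
$$\sigma(z):\Lambda^{\mathrm{even}}\C^p\to\Lambda^{\mathrm{odd}}\C^p$$
depends $\R$-linearly on $z\in\C^p$ and is invertible for $z\neq0$. Gluing the trivial bundles of rank $2^{p-1}$ on $\C^p$ and on $\Sp^{2p}\setminus\{0\}$ by $\sigma$ gives a bundle $\beta_p$ whose reduced class generates $\widetilde K(\Sp^{2p})$ (see \cite{ABS}). The class $s_p=\ch_p(\beta_p)$ generates $H^{2p}(\Sp^{2p};\Z)$. For $p=1$, the map $\sigma(z)$ is multiplication by $z$.

The next fact is standard in rational homotopy theory.

\begin{lemma}\label{serre}
If $a\in H^{2p}(X;\Q)$ and $a^2=0$, then $a$ is a rational multiple of $\varphi^*s_p$ for some continuous map $\varphi:X\to\Sp^{2p}$.
\end{lemma}

\begin{proof}
The rationalization of $\Sp^{2p}$ is the homotopy fiber of the cup square $K(\Q,2p)\to K(\Q,4p)$, so $a$ lifts to it. It is also the mapping telescope of self-maps of $\Sp^{2p}$ of degrees $2,3,4,\dots$. A map from the compact space $X$ to this telescope lands in a finite part, which retracts onto a sphere.
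\end{proof}

\section{Proof of Theorem \ref{main}}\label{pfmain}

Consider a family $\mathcal M=(\mathcal M_x)_{x\in X}$ of submodules $\mathcal M_x\subset A_x^r$. We call it \textit{coherent} if every point has a Zariski open neighborhood $U$ and a submodule $M\subset A^r$ such that $\mathcal M_x=MA_x$ for all $x\in U$. In that case $(\mathcal M_x)_{\mathfrak p}=M_{\mathfrak p}$ for every prime $\mathfrak p$ and every $x\in U\cap Z(\mathfrak p)$. This gives the following property.

\medskip\noindent
$(*)$ \textit{For a coherent family $\mathcal M$ and a prime ideal $\mathfrak p$, the submodule $(\mathcal M_x)_{\mathfrak p}$ of $A_{\mathfrak p}^r$ is constant as $x$ ranges over a Zariski connected component of $Z(\mathfrak p)$.}

\medskip
The necessity part of Theorem \ref{main} rests on a version of the prime filtration for such families.

\begin{lemma}\label{filtration}
For every coherent family $\mathcal M$ there is a finite chain of coherent families
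$$\mathcal M=\mathcal M^0\subset\mathcal M^1\subset\dots\subset\mathcal M^s=(A_x^r)_{x\in X}$$
with the following property. For each $j<s$ there are a prime ideal $\mathfrak p$, a Zariski connected component $T$ of $Z(\mathfrak p)$ and an element $v\in A^r$ such that:
\begin{enumerate}
\item[(1)] $\mathcal M^{j+1}_x=\mathcal M^j_x$ for $x\notin T$;
\item[(2)] $\mathcal M^{j+1}_x=\mathcal M^j_x+A_xv$ and $\{a\in A_x:av\in\mathcal M^j_x\}=\mathfrak pA_x$ for $x\in T$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first construct one step. Suppose that $\mathcal M_y\neq A_y^r$ for some $y$. Let $\mathfrak pA_y$ be an associated prime of $A_y^r/\mathcal M_y$. It is the annihilator of the class of some $v\in A^r$. Let $T$ be the Zariski connected component of $Z(\mathfrak p)$ containing $y$. By $(*)$,
\begin{equation}\label{eq}
\mathfrak pv\subset(\mathcal M_x)_{\mathfrak p}\quad\text{and}\quad v\notin(\mathcal M_x)_{\mathfrak p}\qquad\text{for all }x\in T.
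\end{equation}

Cover $T$ by finitely many Zariski open sets $U_i$, each meeting $T$, on which $\mathcal M$ is given by a submodule $M_i\subset A^r$. By (\ref{eq}) there is $t\in A\setminus\mathfrak p$ with $t\mathfrak pv\subset M_i$ for all $i$. Replace $v$ by $tv$. For $x\in T$, the annihilator of $v$ modulo $\mathcal M_x$ now contains $\mathfrak pA_x$. It is no larger, because $v\notin(\mathcal M_x)_{\mathfrak p}$.

Define $\mathcal M^1$ by (1) and (2). It agrees with $\mathcal M$ on $X\setminus T$. On the Zariski open set $U_i\setminus(Z(\mathfrak p)\setminus T)$ it is given by $M_i+Av$. Indeed, at a point $x\in U_i\setminus Z(\mathfrak p)$ the inclusion $\mathfrak pv\subset M_i$ gives $v\in\mathcal M_x$. Hence $\mathcal M^1$ is coherent.

It remains to show that the process stops, and for this we prove that every ascending chain $(\mathcal M^j)$ of coherent families is stationary. Fix $x\in X$ and choose $j_0$ with $\mathcal M^j_x=\mathcal M^{j_0}_x$ for all $j\geq j_0$. Let $\mathcal M^{j_0}$ be given by $M\subset A^r$ on a Zariski open neighborhood $U$ of $x$. For each of the finitely many associated primes $\mathfrak q$ of $A^r/M$, remove from $U$ the Zariski connected components of $Z(\mathfrak q)$ that do not contain $x$.

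Suppose that $\mathcal M^j_y\neq MA_y$ for some $y\in U$ and $j>j_0$. The nonzero submodule $\mathcal M^j_y/MA_y$ of $A_y^r/MA_y$ has an associated prime $\mathfrak qA_y$, where $\mathfrak q$ is associated to $A^r/M$. Thus $y\in Z(\mathfrak q)$ and $(\mathcal M^j_y)_{\mathfrak q}\neq M_{\mathfrak q}$. By the choice of $U$, the points $x$ and $y$ lie in the same Zariski connected component of $Z(\mathfrak q)$. Now $(*)$ gives $(\mathcal M^j_x)_{\mathfrak q}\neq M_{\mathfrak q}$, contrary to the choice of $j_0$. So the chain is stationary on $U$. Finitely many such sets $U$ cover $X$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Trivial bundles are multiples of the localized class $[A,X]$. For necessity it therefore suffices to treat a pre-algebraic bundle $\xi$, say of rank $r$.

Let $\xi$ be given by a cocycle $(g_{ij})$ on nonempty Zariski open sets $U_1,\dots,U_l$. Since $X$ is irreducible, the $g_{ij}$ are invertible matrices over the fraction field of $A$, and $g_{1i}g_{ij}=g_{1j}$ holds in that field. Choose $d\in A\setminus\{0\}$ such that all matrices $dg_{1i}$ have entries in $A$. Put
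$$\mathcal M_x=dg_{1i}A_x^r\qquad\text{for }x\in U_i.$$
This does not depend on $i$, because $g_{ij}\in\mathrm{GL}_r(A_x)$ for $x\in U_i\cap U_j$. We obtain a coherent family, to which we apply Lemma \ref{filtration}.

The modules $\mathcal M^j_x\OO_x$ are the stalks of a coherent subsheaf $\mathcal F^j$ of $\OO^r$. The matrices $dg_{1i}$ identify the sheaf of analytic sections of $\xi$ with $\mathcal F^0$, and $\mathcal F^s=\OO^r$. Let $\mathfrak p_j$, $T_j$, $v_j$ be the data of the $j$-th step. By flatness, $\mathcal F^{j+1}/\mathcal F^j$ vanishes outside $T_j$, and along $T_j$ it is generated by $v_j$ with annihilator $\mathfrak p_j\OO$. It is thus isomorphic to the summand of $\OO/\mathfrak p_j\OO$ supported on $T_j$. By additivity,
$$[\xi]=r[A,X]-\sum_{j<s}[A/\mathfrak p_j,T_j].$$

For sufficiency we show that both $[M,T]$ and $-[M,T]$ differ by an integer from the class of a pre-algebraic bundle. Taking direct sums then finishes the proof. The argument adapts the classical construction of resolutions by sums of line bundles on divisorial schemes (cf.\ \cite{Bo}).

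Put $T'=Z(M)\setminus T$. Let $g_1,\dots,g_s$ generate the annihilator of $M$, and set $h=\sum g_i\bar g_i$. Then $hM=0$, $h\geq0$, and the zero set of $h$ is $T\cup T'$. Consider the abelian category of triples $(P,P',\gamma)$, where $P$ and $P'$ are finitely generated $A$-modules and $\gamma:P[1/h]\to P'[1/h]$ is an isomorphism. Kernels and cokernels are formed componentwise.

To a triple we attach a coherent $\OO$-module by gluing $P\otimes\OO$ on $X\setminus T'$ to $P'\otimes\OO$ on $X\setminus T$ by means of $\gamma$. This functor is exact. It sends $(M,0,0)$ to the sheaf defining $[M,T]$. If $P$ and $P'$ are projective, it gives the analytic sheaf of a pre-algebraic bundle, since projective modules are Zariski locally free and $\gamma$ is regular on the overlap. The line bundle attached to $E_k=(A,A,h^k)$, $k\in\Z$, is topologically trivial, because its transition function is positive.

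Every triple is a quotient of a finite sum of the $E_k$. Indeed, given $v\in P$, write $\gamma(v)=h^{-k}v'$ with $v'\in P'$. The pair $(v,v')$ defines a morphism from $E_{-k}$ whose image contains $v$. Elements of $P'$ are treated in the same way. For every $m\geq n$ we thus get an exact sequence
$$0\to Q_m\to F_{m-1}\to\dots\to F_0\to(M,0,0)\to0,$$
in which each $F_i$ is a finite sum of the $E_k$. Both modules of $Q_m$ are projective, since $A$ has global dimension $n$. So $Q_m$ defines a pre-algebraic bundle whose class differs from $(-1)^m[M,T]$ by an integer. It remains to take $m=n$ and $m=n+1$.
\end{proof}

\section{Proof of Theorem \ref{criterion}}\label{pfcrit}

To construct pre-algebraic bundles we need algebraic subsets in prescribed positions. In the next lemma it is essential that the algebraic set has no further real points, including those that come from non-real points of a parametrization. A related problem for submanifolds of $\R^m$ is treated in \cite{Ba1}.

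\begin{lemma}\label{approx}
Let $N$ be a compact $\mathcal C^\infty$ submanifold of $X$ without boundary, and let $0$ be a regular value of a $\mathcal C^\infty$ function $f:N\to\R$. Then some diffeomorphism of $X$ isotopic to the identity maps $f^{-1}(0)$ onto a nonsingular Zariski closed subset of $X$.
\end{lemma}

\begin{proof}
Assume that $X$ is an algebraic subset of $\R^m$. By the Nash--Tognoli theorem, $N$ is the image of a $\mathcal C^\infty$ embedding $\iota:N_0\to X$ of a compact nonsingular real algebraic set. Choose smooth affine $\R$-schemes $\mathcal X$ and $\mathcal N$ with real loci $X$ and $N_0$, open in their Zariski closures. Let $P:N_0\to\R^m$ be a polynomial map that is $\mathcal C^1$ close to $\iota$. Composing it with the nearest point retraction onto $X$ gives an embedding $\iota'$ that is $\mathcal C^1$ close to $\iota$.

Let $\mathcal W_0\subset\mathcal N\times\mathcal X$ be the zero scheme of the section $\sum_i(x_i-P_i(y))\,dx_i$ of the pullback of the cotangent bundle of $\mathcal X$. It contains the graph $G$ of $\iota'$. At a point of $G$, the derivative of this section along $\mathcal X$ is the Hessian of $\frac12|x-P(y)|^2$ on $X$, which is nondegenerate. Hence $\mathcal W_0\to\mathcal N$ is \'etale along $G$, and $G$ is open in $\mathcal W_0(\R)$. The projection $\pi$ to $\mathcal X$ is unramified along $G$, because $\iota'$ is an immersion.

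Shrink $\mathcal W_0$ around $G$ so that it is smooth and $\pi$ is unramified. By Zariski's main theorem, $\mathcal W_0$ is an open subscheme of a scheme $\mathcal W=\operatorname{Spec}B$ to which $\pi$ extends as a finite morphism. The set
$$\Sigma=\{w\in\mathcal W(\C):\pi(w)\in X\}$$
is compact. Each point of $G$ has a conjugation invariant neighborhood in $\mathcal W(\C)$ on which $\pi$ is injective. Since $\pi$ commutes with conjugation, the points of $\Sigma$ in this neighborhood are real. Therefore $G$ is open and closed in $\Sigma$. The function $\chi$ equal to $0$ on $G$ and to $3$ on $\Sigma\setminus G$ is thus continuous.

We claim that $|b-\chi|<\frac12$ on $\Sigma$ for some $b\in B$. For $x\in X$ the fiber $\pi^{-1}(x)$ is finite, so the Chinese remainder theorem gives $b_x\in B$ that agrees with $\chi$ on it. By compactness of $\Sigma$, we have $|b_x-\chi|<\frac14$ over a neighborhood of $x$ in $X$. Take a continuous partition of unity $(\lambda_i)$ subordinate to finitely many of these neighborhoods. Then $\sum_i(\lambda_i\circ\pi)\,b_{x_i}$ is within $\frac14$ of $\chi$ on $\Sigma$. Replacing the $\lambda_i$ by close polynomial approximations proves the claim.

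Let $F$ be a real polynomial on $\R^m$ such that $F\circ\iota'$ is $\mathcal C^1$ close to $f\circ\iota$. Put
$$h=F\circ\pi+b^k\in B.$$
As $k\to\infty$, the powers $b^k$ tend to $0$ on $G$ in the $\mathcal C^1$ topology, while $|b^k|\to\infty$ uniformly on $\Sigma\setminus G$. So for large $k$ the function $h$ has no zeros on $\Sigma\setminus G$, and $0$ is a regular value of $h|_G$. The submanifold $Z=\pi(G\cap h^{-1}(0))$ is $\mathcal C^1$ close to $f^{-1}(0)$, hence ambient isotopic to it.

Let $\mathcal H\subset\mathcal W$ be the zero scheme of $h$, and let $\mathcal Z\subset\mathcal X$ be its scheme-theoretic image. Since $\pi$ is finite, $\mathcal Z(\R)=\pi(\mathcal H(\C)\cap\Sigma)=Z$. The fiber of $\mathcal H\to\mathcal X$ over a point $z\in Z$ is a single reduced real point, at which $\mathcal H$ is smooth. By Nakayama's lemma, $\mathcal H\to\mathcal Z$ is an isomorphism over a Zariski neighborhood of $z$. Thus $Z$ is Zariski closed and nonsingular.
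\end{proof}

\begin{lemma}\label{clutch}
Let $Z$ be a nonsingular Zariski closed subset of $X$, and let $V$ be an open neighborhood of $Z$. Let $s:V\to\C^p$ be a $\mathcal C^\infty$ map with regular value $0$ and $s^{-1}(0)=Z$. Then the bundle obtained by gluing trivial bundles on $V$ and $X\setminus Z$ by $\sigma\circ s$ is topologically isomorphic to a pre-algebraic $\C$-vector bundle.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_l$ be real regular functions generating the ideal of $Z$. Their differentials span the conormal bundle of $Z$. Hence $ds=\sum c_i\,df_i$ along $Z$ for some continuous maps $c_i:Z\to\C^p$. Approximate the $c_i$ by polynomial maps $c_i'$ and put $\psi=\sum c_i'f_i$. If the approximation is close enough, then $|\psi-s|\leq\frac12|s|$ on a neighborhood $V'\subset V$ of $Z$, and $d\psi$ is surjective along $Z$.

The $2p$ real components of $\psi$ generate the ideal of $Z$ in the local ring of each point of $Z$. So there is a Zariski open set $U\supset Z$ with $U\cap\psi^{-1}(0)=Z$. Gluing trivial bundles on $U$ and $X\setminus Z$ by the regular map $\sigma\circ\psi$ gives a pre-algebraic bundle.

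Neither of the two bundles changes if its first chart is shrunk to $U\cap V'$. On $(U\cap V')\setminus Z$ their transition functions are homotopic through the invertible matrices $\sigma\circ((1-t)s+t\psi)$. Hence the bundles are isomorphic.
\end{proof}

Doubling the fiber of a map into a sphere is a device from the theory of continuous rational maps (cf.\ \cite{Ku}). Pullbacks from spheres are used in \cite{KK2} to study multiples of stratified-algebraic bundles. Lemma \ref{approx} makes both ideas available for pre-algebraic bundles.

\begin{lemma}\label{double}
Let $\varphi:X\to\Sp^{2p}$ be a continuous map and $k$ an integer. Then there is a pre-algebraic $\C$-vector bundle of rank $2^{p-1}$ on $X$ whose reduced class is $2k\,\varphi^*([\beta_p]-2^{p-1})$.
\end{lemma}

\begin{proof}
We may assume that $k\neq0$ and that $\varphi$ is of class $\mathcal C^\infty$. Choose a smooth circle $\Gamma\subset\Sp^{2p}$ consisting of regular values of $\varphi$. Choose a $\mathcal C^\infty$ function $e:\Gamma\to\R$ with exactly $2|k|$ zeros, all simple. There is a $\mathcal C^\infty$ map $d:\Sp^{2p}\to\Sp^{2p}$ of degree $2k$ with regular value $0$ and $d^{-1}(0)=e^{-1}(0)$.

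Apply Lemma \ref{approx} to $N=\varphi^{-1}(\Gamma)$ and $f=e\circ\varphi$. It shows that $d\circ\varphi$ is homotopic to a $\mathcal C^\infty$ map $s$ with regular value $0$ such that $s^{-1}(0)$ is nonsingular and Zariski closed. By Lemma \ref{clutch} with $V=s^{-1}(\C^p)$, the bundle $s^*\beta_p$ is isomorphic to a pre-algebraic one. It has the required class because $d^*$ is multiplication by $2k$ on $\widetilde K(\Sp^{2p})$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{criterion}}]
(a) If $\xi$ has a pre-algebraic multiple, then so has $\xi_\C$. The assertion follows from Theorem \ref{main} and Lemma \ref{cup}.

(b) For $\F=\R$ the real bundle underlying $\xi_\C$ is $\xi\oplus\xi$. For $\F=\HH$ we have $\HH\otimes_\C\xi_\C\cong\xi\oplus\xi$. Both operations preserve pre-algebraic bundles. We may therefore assume that $\F=\C$ and that $\xi$ has rank $r\geq1$.

By Lemma \ref{serre} there are finitely many maps $\varphi_j:X\to\Sp^{2p_j}$, integers $k_j$ and an integer $m\geq1$ such that
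$$m(\ch(\xi)-r)=\sum_j2k_j\,\varphi_j^*s_{p_j}.$$
The kernel of the Chern character is the torsion subgroup of $K(X)$. So for every sufficiently divisible $l\geq1$ we have
$$lm([\xi]-r)=\sum_j2lk_j\,\varphi_j^*([\beta_{p_j}]-2^{p_j-1}).$$
By Lemma \ref{double}, the right side is the reduced class of a pre-algebraic bundle $\eta$ whose rank $R=\sum_j2^{p_j-1}$ does not depend on $l$. Take $l$ with $lmr\geq\max(R,n)$. Then $\xi^{\oplus lm}$ is stably isomorphic to the sum of $\eta$ and the trivial bundle of rank $lmr-R$. Both bundles have the same rank, which is at least $n$, so they are isomorphic.

(c) If $4p>n$, then every class in $H^{2p}(X;\Q)$ has square zero. If $A^{2p}(X)=0$, then $L^{2p}(X)=S^{2p}(X)$. So the first assertion follows from (a).

Now let $X$ be the real locus of a smooth complete intersection $Y\subset\C\mathbf P^N$ defined over $\R$. An algebraic $\C$-vector bundle on $X$ is the restriction of an algebraic vector bundle on a Zariski open subset of $Y$ containing $X$. That bundle extends to a coherent algebraic sheaf on $Y$, which has a finite locally free resolution. Hence $A^{2p}(X)$ lies in the image of $H^{2p}(Y;\Q)$. For $0<2p<n$, the Lefschetz theorem shows that $H^{2p}(Y;\Q)$ is spanned by the $p$-th power of the hyperplane class. The hyperplane class vanishes rationally on $\R\mathbf P^N$, and so on $X$.
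\end{proof}

\noindent\textit{Example.} Embed $\HH\mathbf P^2$ in $\R^{n+1}$ with $n\geq17$. By Seifert's approximation theorem and a generic perturbation, the boundary of a tubular neighborhood is diffeomorphic to the real locus $X$ of a smooth projective hypersurface. The projection $X\to\HH\mathbf P^2$ is an isomorphism on cohomology in degrees at most $8$, so $S^4(X)=0$. The pullback of the tautological bundle has $\ch_2\neq0$. It therefore has no pre-algebraic multiple, whether it is viewed over $\HH$, $\C$ or $\R$. Yet suitable multiples of it have trivial Stiefel--Whitney classes.

\section{Comparison with stratified-algebraic bundles}\label{strat}

A \textit{stratified-algebraic} $\F$-vector bundle on $X$ is a topological subbundle of a trivial bundle that is algebraic over each member of some finite partition of $X$ into Zariski locally closed subsets. These are the regulous bundles of \cite{KZ}. We use the following known results.

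\begin{enumerate}
\item[(i)] Every pre-algebraic bundle on $X$ is topologically isomorphic to a stratified-algebraic one, and the Stiefel--Whitney classes of stratified-algebraic bundles lie in $H^*_{\mathrm{alg}}(X;\Z/2)$ (see \cite{KK1}, \cite{KZ}).
\item[(ii)] A topological $\C$-vector bundle on $X$ is isomorphic to a stratified-algebraic one if its underlying real bundle is \cite[Theorem 1.7]{KK1}.
\item[(iii)] A topological $\R$-vector bundle on $X$ that is stably equivalent to an algebraic one is isomorphic to an algebraic one \cite[Proposition 12.3.5]{BCR}.
\item[(iv)] A closed connected orientable manifold with torsion free $H^2(\,\cdot\,;\Z)$ is diffeomorphic to a nonsingular real algebraic variety $X$ with $H^2_{\C\text{-}\mathrm{alg}}(X;\Z)=0$ (see \cite{BK}). In particular $A^2(X)=0$.
\item[(v)] A closed $d$-dimensional submanifold of $X$ with $2d<n$, whose unoriented bordism class in $X$ is algebraic, can be approximated by nonsingular Zariski closed subsets \cite[Theorem 0.6]{Be}.
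\end{enumerate}

\begin{theorem}\label{comparison}
If $n\leq3$, then the following conditions on a topological $\C$-vector bundle $\xi$ on $X$ are equivalent:
\begin{enumerate}
\item[(a)] $\xi$ is isomorphic to a pre-algebraic bundle;
\item[(b)] $\xi$ is isomorphic to a stratified-algebraic bundle;
\item[(c)] the reduction of $c_1(\xi)$ modulo $2$ lies in $H^2_{\mathrm{alg}}(X;\Z/2)$.
\end{enumerate}
For every $n\geq4$ there is a compact connected nonsingular real algebraic variety of dimension $n$ carrying a stratified-algebraic $\C$-line bundle $\lambda$ such that no positive tensor power of $\lambda$ has a pre-algebraic multiple.
\end{theorem}

\begin{proof}
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) follow from (i).

Assume (c) and $n\leq3$. A nonzero $\xi$ is the sum of a line bundle and a trivial bundle, so we may assume that it is a line bundle. Let $Z$ be the zero set of a $\mathcal C^\infty$ section transverse to the zero section. If $n\leq2$, then $Z$ is finite, hence nonsingular and Zariski closed.

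If $n=3$, then $Z$ is a curve whose homology class modulo $2$ is algebraic. This class is represented by the normalization of an algebraic curve. In degree one, unoriented bordism coincides with homology modulo $2$, so the bordism class of $Z$ is algebraic. By (v), after an isotopy we may again assume that $Z$ is nonsingular and Zariski closed.

In both cases $\xi$ is trivial on a tubular neighborhood $V$ of $Z$, and the section trivializes it on $X\setminus Z$. The transition function is the section itself, viewed as a map $V\to\C$. Lemma \ref{clutch} with $p=1$ gives (a).

For the last assertion let $W=\C\mathbf P^2$ if $n=4$, and $W=\C\mathbf P^2\times\Sp^{n-4}$ if $n>4$. By (iv) we may identify $W$ with a variety $X$ satisfying $A^2(X)=0$. Let $\eta$ be the pullback of the hyperplane bundle of $\C\mathbf P^2$. Put $\mu=[\eta]-1$, so that $\mu^3=0$.

Let $\rho:K(X)\to KO(X)$ be realification. Since $[\bar\eta]=1-\mu+\mu^2$ and $\rho[\bar\eta]=\rho[\eta]$, we have $\rho(\mu^2)=2\rho(\mu)$. For $\lambda=\eta^{\otimes3}$ this gives
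$$\rho([\lambda]-1)=\rho(3\mu+3\mu^2)=9\rho(\mu).$$
The tangent bundle $TX$ is algebraic and has reduced class $3\rho(\mu)$. Thus the real bundle underlying $\lambda$ is stably equivalent to $(TX)^{\oplus3}$. By (iii) and (ii), $\lambda$ is isomorphic to a stratified-algebraic $\C$-line bundle.

On the other hand, a class of square zero in $H^2(X;\Q)$ restricts to zero on $\C\mathbf P^2$. The same then holds for every class in $S^2(X)=L^2(X)$. For $k\geq1$ the class $c_1(\lambda^{\otimes k})=3k\,c_1(\eta)$ has nonzero restriction to $\C\mathbf P^2$. By Theorem \ref{criterion}(a), the bundle $\lambda^{\otimes k}$ has no pre-algebraic multiple.
\end{proof}

\end{document}
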